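\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\begin{document}

\title{Entire constant mean curvature Killing graphs\\ in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dajczer and de Lira asserting that
certain entire Killing graphs of constant mean curvature are slices. The
proof uses no gradient estimate, maximum principle or Harnack inequality,
and it applies to any graph contained in a half-space.
\end{abstract}

Throughout, $M^n$ is a connected, complete, noncompact Riemannian manifold
and $\rho$ is a positive smooth function on it. The warped product
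$N^{n+1}=M^n\times_\rho\R$ has the metric $g_M+\rho^2ds^2$, for which
$Y=\partial/\partial s$ is a Killing field. A function $u\in C^2(M)$
determines the entire \emph{Killing graph}
$$
\Sigma(u)=\{(x,u(x)):x\in M^n\},
$$
and the graphs of constant functions are the \emph{slices}.

Suppose that $\Ric_M\geq 0$, that the sectional curvature of $M^n$ is bounded
below, and that $\inf_M\rho>0$ and $\|\rho\|_{C^2(M)}<\infty$. Dajczer and
de Lira proved in \cite{DL1} that a bounded entire Killing graph of constant
mean curvature $H$ is then a slice. The main theorem of \cite{DL2} gives the
same conclusion when $H\leq 0$ and the graph is contained in
$$
\mathcal{R}=\Big\{(x,s):0\leq s\leq\frac{C_0-\log(\alpha\rho(x))}{\alpha\beta}\Big\},
$$
where $\alpha>1$, $C_0>\log(\alpha\sup\rho)$, $\beta>0$ and
$\beta\geq n|H|\sup\rho+2\sup|\nabla\rho|$. Both proofs combine a gradient
estimate of Korevaar--Simon type, the Omori--Yau maximum principle, and
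Saloff-Coste's Liouville theorem \cite{SC} for uniformly elliptic operators.

When $\rho$ is constant, positive entire minimal graphs were shown to be
slices by Bombieri, De Giorgi and Miranda \cite{BGM} for $M^n=\R^n$, and by
Rosenberg, Schulze and Spruck \cite{RSS} under the curvature assumptions
above. The bound on the sectional curvature was removed independently by
Colombo, Magliaro, Mari and Rigoli \cite{CMMR} and by Ding \cite{Di}.
Ding's work is the closest to ours, since it also relies on volume doubling and
the Poincar\'e inequality instead of a gradient estimate. He establishes Sobolev
and Poincar\'e inequalities on the graph for monotone functions of $u$, and then
carries out the De Giorgi--Nash--Moser iteration. Here we work only on $M^n$,
with three test functions and no iteration.

\begin{theorem}\label{main}
Assume that $\Ric_M\geq 0$ and $0<\inf_M\rho\leq\sup_M\rho<\infty$. Then every
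entire Killing graph of constant mean curvature in $M^n\times_\rho\R$ that is
contained in the half-space $\{s\geq 0\}$ is a slice.
\end{theorem}

This contains the main theorem of \cite{DL2}, because $\|\rho\|_{C^2(M)}<\infty$
makes $\rho$ bounded and $\mathcal{R}\subset\{s\geq 0\}$. The sectional curvature,
the derivatives of $\rho$, the sign of $H$ and the upper boundary of
$\mathcal{R}$ play no role.
\vspace{1.5ex}

The idea is the following. For a nonconstant minimal graph with $\inf u=0$, the
sets $\{u<\delta\}$ and $\{u>k\}$ both fill a definite fraction of suitable large
balls, however small $\delta$ is. On the other hand, a truncation of
$\log(u+\delta)$ has mean oscillation on these balls bounded independently of
$\delta$. These facts are incompatible as $\delta\to 0$.

The division into these two steps goes back to De Giorgi \cite{DG}, and the
logarithmic test function to Moser \cite{Mo}; see Trudinger \cite{Tr} for Harnack
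inequalities for equations of mean curvature type. The differential inequality
for level sets that we use is a classical device \cite[Chapter 2, \S5]{LU}, also
familiar from the density estimates for minimal boundaries, as in \cite{Di}. The
reduction to $H=0$ is the flux argument of Chern \cite{Ch} and Flanders \cite{Fl};
see \cite{Sa} for warped products. What shortens the proof is that we add the
cutoff function to the solution instead of multiplying by it. All level sets
are then relatively compact, and no sequence of shrinking balls is needed.
\vspace{1.5ex}

From now on the hypotheses of Theorem \ref{main} on $M^n$ and $\rho$ are in force.
Gradients, integrals and volumes $|\cdot|$ are those of $M^n$, and
$f_B=\fint_Bf$ is the mean value of $f$ on $B$. The letters $C,c$ denote positive
constants that depend only on $n$, $\inf\rho$ and $\sup\rho$. Let $d$ be the
distance to a fixed point, and put
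$$
B_R=\{d<R\},\qquad \eta_R=\min\{1,(2-d/R)^+\}.
$$
Thus $\eta_R=1$ on $B_R$, $\eta_R=0$ outside $B_{2R}$, and $|\nabla\eta_R|\leq 1/R$.

We quote two standard consequences of $\Ric_M\geq 0$. The first is the
Bishop--Gromov inequality $|B_{2R}|\leq 2^n|B_R|$. The second is the
Sobolev--Poincar\'e inequality: there is $\nu=\nu(n)\geq 2$ such that
\be\label{sob}
\Big(\fint_B|f-f_B|^{\frac{\nu}{\nu-1}}\Big)^{\frac{\nu-1}{\nu}}
\leq CR\fint_B|\nabla f|
\ee
for every ball $B=B_R$ and every Lipschitz function $f$ on $B$; see Buser \cite{Bu}
and Haj\l asz and Koskela \cite[Theorem 1]{HK1}, \cite[\S10.1]{HK2}.

A unit normal to $\Sigma(u)$ is $\mathcal{N}=(\rho^{-2}Y-\nabla u)/W$, where
$W=\sqrt{\rho^{-2}+|\nabla u|^2}$. Put $a=\rho/W$. As the volume element of
$N^{n+1}$ is $\rho\,dM\,ds$, the mean curvature is given by
$nH=-\mathrm{div}_N\mathcal{N}=\rho^{-1}\mathrm{div}_M(a\nabla u)$. Hence, if $H$
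is constant,
\be\label{pde}
\int_M a\<\nabla u,\nabla\varphi\>=-nH\int_M\rho\,\varphi
\ee
for every Lipschitz function $\varphi$ with compact support. We have
$a\leq\rho^2\leq C$ and $a|\nabla u|\leq\rho\leq C$. Moreover,
\be\label{young}
\eps|\nabla u|\leq Ca|\nabla u|^2+\eps^2\qquad\mbox{for all }\ 0<\eps\leq 2.
\ee
Indeed, this is clear where $|\nabla u|\leq\eps$, and elsewhere
$a|\nabla u|\geq\rho\eps/\sqrt{\rho^{-2}+\eps^2}\geq c\eps$.
With the same $a$, inequality (\ref{young}) holds almost everywhere for any
truncation $\min\{u,k\}$, whose gradient is almost everywhere $\nabla u$ or $0$.
\vspace{1.5ex}

The first step of the argument is the following density estimate.

\begin{theorem}\label{est}
There is $c_0=c_0(n,\inf\rho,\sup\rho)>0$ with the following property.
Let $\Sigma(u)$ be an entire minimal Killing graph and put
$h(R)=\min\{R,\sup_{B_R}u\}$. If $0<h(2R)\leq 4h(R)$, then
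$$
|\{u>0\}\cap B_{2R}|\geq c_0|B_{2R}|.
$$
\end{theorem}

\proof Write $B=B_{2R}$, $h=h(2R)$ and $\eps=h/R\leq 2$, and set
$$
v=\min\{u,h\},\qquad w=\frac{v}{h}+\eta_R-1,\qquad \Omega_t=\{w>t\}
\quad\mbox{for } t\geq 0.
$$
Then $w\leq 1$, $\Omega_t\subset\{u>0\}\cap B$ and $\sup w\geq h(R)/h\geq 1/4$.

Taking $\varphi=(w-t)^+$ in (\ref{pde}) gives
$$
\int_{\Omega_t}a|\nabla v|^2=-h\int_{\Omega_t}a\<\nabla u,\nabla\eta_R\>
\leq\eps\int_{\Omega_t}a|\nabla u|.
$$
It follows that $\int_{\Omega_t}a|\nabla v|^2\leq C\eps^2|\Omega_t|$. In fact,
if $h<2R$ then $v=u$ on $B$, and we use the Cauchy--Schwarz inequality and
$a\leq C$. If $h=2R$ then $\eps=2$, and we use $a|\nabla u|\leq C$.
Now (\ref{young}) yields $\int_{\Omega_t}|\nabla v|\leq C\eps|\Omega_t|$, and
therefore
\be\label{level}
R\int_{\Omega_t}|\nabla w|\leq C|\Omega_t|.
\ee

Let
$$
\mu(t)=\frac{|\Omega_t|}{|B|},\qquad
m(t)=\fint_B(w-t)^+=\int_t^\infty\mu(\tau)\,d\tau .
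$$
We need a lower bound for $\mu(0)$, so we may assume that $\mu(0)\leq 1/2$.
H\"older's inequality, (\ref{sob}) for $f=(w-t)^+$, and (\ref{level}) give
$$
\frac{m}{2}\leq(1-\mu)m=\frac{1}{|B|}\int_{\Omega_t}(f-f_B)
\leq C\mu^{1/\nu}R\fint_B|\nabla f|\leq C\mu^{1+1/\nu}.
$$
The function $m$ is Lipschitz, it is positive on $[0,1/4)$, and $m'=-\mu$ almost
everywhere. So the last inequality says that
$$
\big(m^{1/(\nu+1)}\big)'\leq-c\qquad\mbox{almost everywhere on }[0,1/4).
$$
Integrating, we obtain $m(0)\geq(c/4)^{\nu+1}$. Since $w\leq 1$, we have
$\mu(0)\geq m(0)$, and the estimate follows. \hfill$\square$
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:}
Taking $\varphi=\eta_R$ in (\ref{pde}) gives
$$
|H|\,|B_R|\leq\frac{C}{R}|B_{2R}|\leq\frac{C}{R}|B_R|
$$
for all $R>0$. Thus $H=0$, and the graph of $\pm u+\mbox{const}$ is also minimal.
We normalize $\inf u=0$ and suppose that $u$ is not constant. Fix $k$ with
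$0<k<\sup u$, and let $0<\delta<k/2$.

Let $h_1$ and $h_2$ be the functions that Theorem \ref{est} associates with $u-k$
and $\delta-u$. Both are positive for large $R$. Since $h_2(R)\to\delta$, we have
$h_2(2R)\leq 4h_2(R)$ for all large $R$. We also have $h_1(2R)\leq 4h_1(R)$ for
some arbitrarily large $R$, since otherwise $h_1(2^jR)\geq 4^jh_1(R)$ for some
large $R$ and all $j$, contrary to $h_1(2^jR)\leq 2^jR$. By Theorem \ref{est},
there is a ball $B=B_r$ with $r\geq k$ such that
\be\label{two}
|\{u>k\}\cap B|\geq c_0|B|\qquad\mbox{and}\qquad|\{u<\delta\}\cap B|\geq c_0|B|.
\ee

Put $v=\min\{u,k\}+\delta$ and $f=\log v$, and take
$\varphi=\eta_r^2\big(\frac1v-\frac1{k+\delta}\big)$ in (\ref{pde}). The factor
in parentheses lies between $0$ and $1/v$ and vanishes where $u\geq k$, so
$$
\int_M\eta_r^2\,a|\nabla f|^2\leq 2\int_M\eta_r\,a|\nabla f||\nabla\eta_r|.
$$
By the Cauchy--Schwarz inequality and volume doubling,
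$$
\int_Ba|\nabla f|^2\leq 4\int_Ma|\nabla\eta_r|^2\leq\frac{C}{r^2}|B|.
$$
At almost every point, (\ref{young}) applied to $v$ with $\eps=v/r\leq 2$ reads
$$
r|\nabla f|\leq Cr^2a|\nabla f|^2+1.
$$
Together with (\ref{sob}), the last two inequalities give
$$
\fint_B|f-f_B|\leq Cr\fint_B|\nabla f|\leq C.
$$
But $f\geq\log k$ on the first set in (\ref{two}), and $f\leq\log 2\delta$ on the
second. Hence
$$
c_0\log\frac{k}{2\delta}=c_0(\log k-f_B)+c_0(f_B-\log 2\delta)\leq 2C.
$$
Neither $c_0$ nor $C$ depends on $\delta$, so letting $\delta\to 0$ gives a
contradiction. Therefore $u$ is constant. \hfill$\square$

\begin{remark}{\em
Since $\inf\rho>0$, the region $\mathcal{R}$ of \cite{DL2} in fact lies in a slab.
For a bounded graph the proof shortens further: the case $h=2R$ in
Theorem \ref{est} does not occur for large $R$, and (\ref{two}) holds on every
sufficiently large ball.
}\end{remark}

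\end{document}
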